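\documentclass[onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\he}{\hat\eta}

\begin{document}

\title{Renormalization group bounds on the anomalous dimension
in multi-component $\phi^4$ theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the exponent $\eta$ can be at a fixed point of a general
$\phi^4$ theory with $N$ real fields in $4-\epsilon$ dimensions. At order
$\epsilon^2$, the $O(N)$ model has $\eta\le\epsilon^2/48$, and the same bound is
known for the average over the fields at any fixed point. For an individual field
this gives a bound linear in $N$. We show that the true growth is $\sqrt N$. Every
field obeys $\eta\le(1/54+\sqrt{N-1}/84)\epsilon^2$, and for all large $N$ there is
a fixed point with $\eta\ge\sqrt N\epsilon^2/200$ for one field. These fixed points
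have real couplings and exist to all orders in $\epsilon$. We also show that a
fixed point which is stable within any symmetry class obeys
$\eta\le\epsilon^2/16$ for every field and every $N$.
\end{abstract}

\maketitle

\section{Introduction}

Near four dimensions, the renormalization group reduces the calculation of critical
exponents to the study of zeros of beta functions \cite{wil72}. The basic example is
the $\phi^4$ theory. Yanagisawa's lecture note \cite{yan18} treats it by dimensional
regularization, together with the non-linear sigma model and the sine-Gordon model.
For $N$ fields with $O(N)$ symmetry it derives the classical result
\begin{equation}
\eta=\frac{N+2}{2(N+8)^2}\,\epsilon^2+O(\epsilon^3).
\label{ON}
\end{equation}
The coefficient is largest at $N=4$, where it equals $1/48$.

A general quartic interaction has many other fixed points. If the fields form one
irreducible multiplet, they have a common exponent and its coefficient is again at
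most $1/48$ \cite{bre74,osb20}. Otherwise there are several exponents
$\eta_k=\he_k\epsilon^2+O(\epsilon^3)$, which we order as
$\he_1\ge\dots\ge\he_N\ge0$. This happens at multicritical points \cite{vic06} and at
many fixed points found numerically \cite{osb20}.

Rychkov and Stergiou \cite{ryc18} proved that $\sum_k\he_k\le N/48$ at every fixed
point, and Hogervorst and Toldo \cite{hog20} refined this bound. These results
control the average exponent. For one field they give $\he_1\le N/48$. To our
knowledge, no bound growing more slowly than $N$ has been given, and it was not
known whether $\he_1$ is bounded independently of $N$.

In this paper we prove the following statements for fixed points with real
couplings.

(i) Every one-loop fixed point satisfies
\begin{equation}
\he_1\le\frac1{54}+\frac{\sqrt{N-1}}{84},\qquad
\he_k\le\frac1{12}\sqrt{\frac Nk}.
\label{upper}
\end{equation}

(ii) There is an $N_0$ such that, for every $N\ge N_0$, some fixed point exists to
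all orders in $\epsilon$ and has
\begin{equation}
\he_1\ge\frac{\sqrt N}{200}.
\label{lower}
\end{equation}
The largest possible value of $\he_k$ is $\sqrt{N/k}$ up to absolute constant
factors, for all $1\le k\le N$.

(iii) If a one-loop fixed point is stable among the couplings invariant under some
subgroup of $O(N)$, then $\he_1\le1/16$.

Section II proves (i) and (iii), and Section III proves (ii). Throughout, $N$ is
held fixed when we expand in $\epsilon$.

\section{Multi-component $\phi^4$ Model}

\subsection{Lagrangian}

We use the Euclidean Lagrangian
\begin{equation}
\mathcal L=\frac12(\partial_\mu\phi_i)^2+16\pi^2\mu^\epsilon V(\phi),\qquad
V=\frac1{4!}\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l ,
\end{equation}
where $\lambda$ is a real symmetric tensor and $d=4-\epsilon$. In minimal
subtraction the beta function is \cite{bre74,ryc18,osb20}
\begin{equation}
\beta_V=-\epsilon V+\frac12V_{ij}V_{ij}+O(\lambda^3),\qquad
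V_{ij}=\partial_i\partial_jV .
\end{equation}
The anomalous dimension matrix is $\Gamma/12+O(\lambda^3)$, with
$\Gamma_{ij}=\lambda_{iklm}\lambda_{jklm}$.

After the rescaling $\lambda\to\epsilon\lambda$, a one-loop fixed point is a
solution of $V=\frac12V_{ij}V_{ij}$, that is,
\begin{equation}
\lambda_{ijkl}=\lambda_{ijmn}\lambda_{klmn}+\lambda_{ikmn}\lambda_{jlmn}
+\lambda_{ilmn}\lambda_{jkmn}.
\label{FP}
\end{equation}
The numbers $\he_k$ are the eigenvalues of $\Gamma/6$. The $O(N)$ solution
$\lambda_{ijkl}=(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}
+\delta_{il}\delta_{jk})/(N+8)$ gives eq.~(\ref{ON}).

\subsection{Anomalous dimension}

On real symmetric matrices we use the product $\langle M,M'\rangle=\tr MM'$ and
the self-adjoint operator $(LM)_{ij}=\lambda_{ijkl}M_{kl}$. Let $\lambda^{mn}$ be
the matrix with entries $\lambda_{ijmn}$. Contracting eq.~(\ref{FP}) with
$P_{ij}P'_{kl}$, for orthogonal projectors $P$ and $P'$, gives
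\begin{equation}
\langle P,(L-L^2)P'\rangle=2\sum_{m,n}|P\lambda^{mn}P'|^2\ge0,
\label{id}
\end{equation}
where $|\cdot|$ is the Frobenius norm. Contractions of this kind are the basis of
refs.~\cite{bre74,ryc18}. The choices $P'=1$ and $P'=P$ give
\begin{equation}
2\tr P\Gamma=\langle LP,(1-L)1\rangle,\qquad
|(L-\tfrac12)P|\le\tfrac12|P| .
\label{two}
\end{equation}
The inequality implies $|LP|\le|P|$ and $|(1-L)1|\le\sqrt N$. If $P$ projects on
the $k$ leading eigenvectors of $\Gamma$, we obtain $12k\he_k\le\sqrt{kN}$. This is
the second bound in eq.~(\ref{upper}).

For the first bound, let $P=vv^T$ with $v$ a unit leading eigenvector. Write
$LP=zP+b$ with $\langle b,P\rangle=0$. Contracting eq.~(\ref{FP}) with four copies
of $v$ gives $z=3|LP|^2=3z^2+3|b|^2$. Hence, for some $\vartheta\in[0,\pi]$,
\begin{equation}
z=\frac{1-\cos\vartheta}6,\qquad |b|=\frac{\sin\vartheta}6 .
\end{equation}
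For $N=1$ the bound follows from $z\le1/3$. For $N>1$ we put
$Q=(1-P)/\sqrt{N-1}$, which has unit norm. Then eq.~(\ref{two}) becomes
\begin{equation}
12\he_1=\frac{2z}3+\sqrt{N-1}\,
\Big[(\tfrac12-z)\langle b,Q\rangle-\langle b,(L-\tfrac12)Q\rangle\Big].
\end{equation}
Since $z\le1/3$ and $|(L-\frac12)Q|\le\frac12$, the bracket is at most
\begin{equation}
|b|(1-z)=\frac{5\sin\vartheta+\sin\vartheta\cos\vartheta}{36}
\le\frac{\sqrt{25+\sin^2\vartheta}}{36}<\frac17 .
\end{equation}
Thus $12\he_1\le2/9+\sqrt{N-1}/7$, which proves (i).

\subsection{Stable fixed points}

Let $H$ be a subgroup of $O(N)$ and $\mathcal V_H$ the space of $H$-invariant
quartic potentials. The linearized beta function at $V$ is
\begin{equation}
S_VU=-U+V_{ij}U_{ij}.
\end{equation}
It is self-adjoint for the tensor inner product. A fixed point $V\in\mathcal V_H$
is called stable if $S_V\ge0$ on $\mathcal V_H$. Zero eigenvalues are allowed.

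Michel showed that the stable fixed point is unique \cite{mic84,ryc18}. We recall
the argument. If $V$ and $V'$ are fixed points and $U=V'-V$, then
$(S_V+S_{V'})U=0$, because the beta function is quadratic. If both are stable, this
forces $S_VU=S_{V'}U=0$. Subtracting gives $U_{ij}U_{ij}=0$, so $U=0$.

Now let $V$ be stable, and let $P$ be the projector on the leading eigenspace of
$\Gamma$, of rank $k$. The reflection $1-2P$ commutes with $H$, so it maps $V$ to a
stable fixed point in $\mathcal V_H$. By uniqueness, $V$ is invariant under it.
In a basis adapted to $P$, every nonzero $\lambda_{ijkl}$ therefore has an even
number of indices in the range of $P$.

Let $C_4$ be the sum of $\lambda_{ijkl}^2$ with all four indices in this range. Let
$C_2$ be the sum with the first two inside and the last two outside. Then
$\tr P\Gamma=C_4+3C_2$, while eq.~(\ref{id}) and $L-L^2\le1/4$ give
\begin{equation}
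2(C_4+C_2)=\langle P,(L-L^2)P\rangle\le k/4 .
\end{equation}
Hence $6k\he_1\le3k/8$, which proves (iii).

\section{Clifford Model on an Affine Plane}

We now couple one field $\sigma$ to $q^2$ small systems through a cubic operator in
each of them. The coupling will have size $q^{-1/2}$, so that $\eta_\sigma$ is of
order $q\epsilon^2$. This requires the cubic operator to be within $O(1/q)$ of
marginality. We arrange this by coupling the systems along the lines of a finite
affine plane, and by tuning the number of directions used.

Two standard ingredients enter. They are the quartic polynomial of a Clifford
system \cite{fer81}, and the strongly regular graph defined by a set of parallel
classes \cite{bos63}. Beem \cite{bee26} has recently used a different combinatorial
structure, equiangular tight frames, to construct fixed points of minimal symmetry.

\subsection{Lagrangian}

Let $q$ be a prime. At each site $p\in\mathbb F_q^2$ we place
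$\psi_p\in\mathbb C^{2\times24}\cong\mathbb R^{96}$ and $\chi_p\in\mathbb R^3$.
Together with one real field $\sigma$, there are
\begin{equation}
N_q=99q^2+1
\end{equation}
fields. The Pauli matrices act on $\mathbb R^{96}$ as real symmetric traceless
matrices $R_\nu$, with $R_\nu R_{\nu'}+R_{\nu'}R_\nu=2\delta_{\nu\nu'}$. We put
$s_{p\nu}=\psi_p^TR_\nu\psi_p$.

Let $A,B$ run over the multiplets $\psi_p,\chi_p,\sigma$. Their dimensions are
$n_A=96,3,1$, and their squared norms are denoted by $r_A$. The potential is
\begin{equation}
V=\frac18\sum_{A,B}f_{AB}r_Ar_B+\frac x8\sum_ps_p\cdot s_p
+\frac h2\,\sigma\sum_p\chi_p\cdot s_p ,
\label{V}
\end{equation}
with $f$ symmetric.

\subsection{Beta functions}

Put $F_A=\sum_Bf_{AB}r_B$. The $(A,B)$ block of the Hessian of the first term is
$\frac12F_A\delta_{AB}+f_{AB}\phi_A\phi_B^T$. At each site the other terms add
\begin{gather}
V_{\psi\psi}:\ \ \frac x2\,s\cdot R+x\sum_\nu(R_\nu\psi)(R_\nu\psi)^T
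+h\sigma\,\chi\cdot R,\nonumber\\
V_{\psi\chi_\nu}:\ \ h\sigma R_\nu\psi,\qquad
V_{\psi\sigma}:\ \ h(\chi\cdot R)\psi,\qquad
V_{\chi_\nu\sigma}:\ \ \frac h2s_\nu .
\end{gather}
We use $\tr R_\nu R_{\nu'}=96\delta_{\nu\nu'}$,
$\psi^TR_\nu R_{\nu'}\psi=\delta_{\nu\nu'}r_\psi$ and
$\sum_\nu R_\nu R_{\nu'}R_\nu=-R_{\nu'}$. Squaring the Hessian gives
\begin{align}
4V_{ij}V_{ij}={}&\sum_A(n_AF_A^2+4f_{AA}r_AF_A)+4\sum_{A,B}f_{AB}^2r_Ar_B
\nonumber\\
&+\sum_p\Big[12x\,r_\psi F_\psi+12x^2r_\psi^2
+(92x^2+12xf_{\psi\psi}+2h^2)\,s\cdot s\nonumber\\
&\qquad+h^2(384\sigma^2r_\chi+24\sigma^2r_\psi+8r_\psi r_\chi)\nonumber\\
&\qquad+4h(2f_{\psi\psi}+94x+4f_{\psi\chi}+4f_{\psi\sigma}+2f_{\chi\sigma})
\,\sigma\chi\cdot s\Big],
\label{hess}
\end{align}
where $\psi$ and $\chi$ in the bracket belong to the site $p$. A fixed point is
obtained by equating this to $8V$. In particular,
\begin{equation}
f_{AB}=\sum_Cf_{AC}n_Cf_{CB}+(D_A+D_B)f_{AB}+4f_{AB}^2+K_{AB}.
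\label{feq}
\end{equation}
Here $D_A=2f_{AA}+6x$ for $A=\psi_p$, and $D_A=2f_{AA}$ otherwise. The nonzero
entries of the symmetric matrix $K$ are $K_{\psi_p\psi_p}=12x^2$,
$K_{\psi_p\chi_p}=4h^2$, $K_{\psi_p\sigma}=12h^2$ and $K_{\chi_p\sigma}=192h^2$.

\subsection{Reduction to fourteen couplings}

The plane has $q+1$ directions $\theta$. Let $B_\theta(p,p')=1$ if $p$ and $p'$ lie
on a common line of direction $\theta$, including $p=p'$, and let it be zero
otherwise. With $J$ the all-ones matrix,
\begin{equation}
B_\theta^2=qB_\theta,\qquad B_\theta B_{\theta'}=J\ \ (\theta\ne\theta'),\qquad
\sum_\theta B_\theta=qI+J .
\label{Bs}
\end{equation}
Choose a nonempty proper subset $\Theta$ of the directions, and put
\begin{equation}
\kappa=\frac1q,\qquad c=\frac{|\Theta|}{q+1},\qquad\rho=c(1-c).
\end{equation}
Let $e_\theta=1-c$ for $\theta\in\Theta$ and $e_\theta=-c$ otherwise. Then
$\sum_\theta e_\theta=0$ and $e_\theta^2=(1-2c)e_\theta+\rho$.

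Define $G=\kappa\sum_\theta e_\theta B_\theta$ and $E=\kappa^2J$, and write $\circ$
for the entrywise product. From eq.~(\ref{Bs}),
\begin{gather}
E^2=E,\qquad GE=0,\qquad G^2=(1-2c)G+\rho(I-E),\nonumber\\
I\circ G=0,\qquad G\circ G=\kappa(1-2c)G+\rho(E-\kappa^2I).
\end{gather}
The entrywise product with $E$ is multiplication by $\kappa^2$.

On the multiplets $(\psi_p,\chi_p)$ we take
\begin{equation}
f=\alpha\otimes I+y\otimes G+w\otimes E,
\label{ans}
\end{equation}
with symmetric $2\times2$ matrices $\alpha,y,w$. The other couplings are written as
\begin{equation}
(f_{\psi_p\sigma},f_{\chi_p\sigma})=\kappa(m_1,m_2),\qquad
f_{\sigma\sigma}=a,\qquad h^2=\kappa t,\qquad t=\frac\tau{48\sqrt6}.
\end{equation}
The on-site part of $f$ is $\bar\alpha=\alpha+\kappa^2w$. Put $n=\diag(96,3)$,
$D=\diag(2\bar\alpha_{11}+6x,2\bar\alpha_{22})$ and $\Lambda=\alpha n+D$. For
$h\ne0$, eqs.~(\ref{hess}) and (\ref{feq}) split into eight \emph{local} equations,
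\begin{align}
\alpha&=\alpha n\alpha+D\alpha+\alpha D+\rho\,yny+4\alpha\circ\alpha
+\begin{pmatrix}12x^2&4\kappa t\\4\kappa t&0\end{pmatrix}
+4\kappa^2(2\alpha\circ w-\rho\,y\circ y),\label{eI}\\
y&=\Lambda y+y\Lambda^T+(1-2c)(yny+4\kappa\,y\circ y)+8\kappa^2y\circ w,
\label{eG}\\
x&=92x^2+12x\bar\alpha_{11}+2\kappa t,\label{ex}\\
1&=2\bar\alpha_{11}+94x+4\bar\alpha_{12}+\kappa(4m_1+2m_2),\label{eh}
\end{align}
and six \emph{collective} equations,
\begin{align}
w&=\Lambda w+w\Lambda^T+wnw-\rho\,yny+4\rho\,y\circ y+mm^T+4\kappa^2w\circ w,
\label{ew}\\
m&=(\Lambda+wn+3a)m+4\kappa\,m\circ m+t\,(12,192)^T,\label{em}\\
a&=9a^2+m^Tnm .\label{ea}
\end{align}

These equations are exact and polynomial. For now we regard $\kappa$ and $\tau$ as
real parameters and solve for the fourteen unknowns $(\alpha,y,x,c;w,m,a)$. We will
impose afterwards that $1/\kappa$ is prime and that $(q+1)c$ is an integer.

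\subsection{Local couplings at $\kappa=0$}

At $\kappa=0$ the local equations do not contain $w,m,a$ or $\tau$. For
$\alpha=\diag(u,0)$ and $y=\diag(Y/96,0)$ they reduce to
\begin{gather}
92x+12u=1,\qquad 94x+2u=1,\nonumber\\
\rho Y^2=96(u-104u^2-12xu-12x^2),\qquad(1-2c)Y=1-2\ell,
\label{loc}
\end{gather}
where $\ell=\Lambda_{11}=98u+6x$. The first line gives $u=1/472$ and $x=5/472$.
Then $\ell=16/59$, $\rho Y^2=12/59^2$ and $(1-2c)Y=27/59$. Since
$(1-2c)^2+4\rho=1$, a solution is
\begin{equation}
Y=\frac{\sqrt{777}}{59},\qquad c=c_*=\frac12\Big(1-\frac{27}{\sqrt{777}}\Big).
\end{equation}
We have $0<Y<1$ and $0<c_*<1$, and $c_*$ is irrational.

We next linearize the local equations about this solution, at $\kappa=0$. The $22$
entries of eqs.~(\ref{eI}) and (\ref{eG}) give
$\delta\alpha_{22}=\delta y_{22}=0$. The $12$ entries give
\begin{equation}
(1-\ell)\,\delta\alpha_{12}=\rho Y\delta y_{12},\qquad
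\ell\,\delta y_{12}=Y\delta\alpha_{12}.
\end{equation}
The determinant is $\ell(1-\ell)-\rho Y^2=676/59^2$, so these variations vanish
too. Equation~(\ref{ex}) gives $\delta x=-\frac3{23}\delta u$, and the $11$ entries
give
\begin{align}
\delta(\rho Y^2)&=96\Big[1-208u-12x+\tfrac3{23}(12u+24x)\Big]\delta u,\nonumber\\
\delta\big((1-2c)Y\big)&=-\Big(196-\tfrac{36}{23}\Big)\delta u .
\label{var}
\end{align}
The map $(Y,c)\mapsto(\rho Y^2,(1-2c)Y)$ has Jacobian determinant $-Y^2\ne0$. Thus
the seven linearized equations (\ref{eI})--(\ref{ex}) have a one-dimensional space
of solutions, with coordinate $\delta u$.

On this space the right side of eq.~(\ref{eh}) varies by $(2-282/23)\delta u$. We
draw two conclusions.

(a) The Jacobian of the eight local equations is invertible.

(b) A source added to eq.~(\ref{eh}) alone changes $c$ at first order. Indeed, it
produces $\delta u\ne0$. The square bracket in eq.~(\ref{var}) is positive, because
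$208u+12x=268/472$. The two variations in eq.~(\ref{var}) therefore have opposite
signs, and the ratio $\rho/(1-2c)^2$ changes.

\subsection{Collective couplings at $\kappa=0$}

Introduce $z=3a$, $b=n^{1/2}m$ and $Z=\diag(\ell,0)+n^{1/2}wn^{1/2}$. With the local
solution inserted, eqs.~(\ref{ew})--(\ref{ea}) become
\begin{equation}
z=3z^2+3|b|^2,\qquad b=(z+Z)b+\tau\,(1,2\sqrt2)^T,\qquad
Z=Z^2+bb^T+\diag(\omega,0),
\label{col}
\end{equation}
where $\omega=\ell-\ell^2-\frac{23}{24}\rho Y^2=1353/6962$.

Write this system as $X=\Phi_\tau(X)$ for $X=(z,b_1,b_2,Z_{11},Z_{12},Z_{22})$. All
coefficients of $\Phi_\tau$ are nonnegative. For
\begin{equation}
\bar X=(0.11,\ 0.072,\ 0.138,\ 0.277,\ 0.0145,\ 0.02)
\end{equation}
and $0\le\tau\le1/24$, substitution gives, entry by entry,
\begin{equation}
\Phi_\tau(\bar X)\le(0.109,\ 0.0716,\ 0.1369,\ 0.2765,\ 0.0143,\ 0.0197)<\bar X .
\end{equation}
The iterates of $\Phi_\tau$ starting from $0$ therefore increase to a solution
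$X(\tau)<\bar X$. Nonnegativity of the coefficients also gives
\begin{equation}
\Phi_\tau'(X)(\bar X-X)\le\Phi_\tau(\bar X)-\Phi_\tau(X)<\bar X-X .
\end{equation}
So the nonnegative matrix $\Phi'_\tau(X)$ has spectral radius less than one, and the
Jacobian of the collective equations is invertible.

The iterates are polynomials in $\tau$, and each of their coefficients is
nondecreasing along the iteration. Hence $X(\tau)$ is a power series with
nonnegative coefficients, convergent on $[0,1/24]$. Its component $b_2$ has a
positive $\tau^3$ coefficient, since $b_2$ contains $2\sqrt2\tau+Z_{22}b_2$ and
$Z_{22}$ contains $b_2^2$. It follows that
\begin{equation}
M(\tau)=4m_1+2m_2\quad\text{satisfies}\quad M''(\tau)>0\quad(0<\tau\le1/24).
\label{convex}
\end{equation}

\subsection{Fixed points at finite $q$}

At $\kappa=0$ the Jacobian of all fourteen equations is block triangular, and both
diagonal blocks are invertible. By the implicit function theorem, there is a real
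analytic solution for small $\kappa$, uniformly for $\tau\in[0.041,1/24]$. In
particular,
\begin{equation}
c(\kappa,\tau)=c_*+\kappa\,g(\tau)+O(\kappa^2),
\label{cexp}
\end{equation}
and this expansion may be differentiated in $\tau$.

The terms of first order in $\kappa$ in the local equations are a constant in
eq.~(\ref{eG}), multiples of $\tau$ in eqs.~(\ref{eI}) and (\ref{ex}), and $M(\tau)$
in eq.~(\ref{eh}). Thus
\begin{equation}
g(\tau)=g_0+g_1\tau+g_2M(\tau)
\end{equation}
with constants $g_i$, and $g_2\ne0$ by (b). By eq.~(\ref{convex}), $g'$ vanishes at
most once. We fix a closed interval $T\subset[0.041,1/24]$ of positive length on
which $g'\ne0$.

It remains to make $(q+1)c$ an integer. Uniformly on $T$,
\begin{equation}
(q+1)\,c(1/q,\tau)=(q+1)c_*+g(\tau)+O(1/q).
\end{equation}
Fix an open interval $T'$ whose closure lies in the interior of $g(T)$. Suppose
that $q$ is large and that $(q+1)c_*+T'$ contains an integer $j$. The intermediate
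value theorem then gives $\tau\in T$ with $(q+1)c(1/q,\tau)=j$. Since $0<c_*<1$, we
have $0<j<q+1$. Any set $\Theta$ of $j$ directions now defines an exact real
solution of eq.~(\ref{FP}).

The condition on $q$ holds whenever $qc_*$ modulo one lies in a fixed arc of positive
length. Vinogradov's theorem \cite{vin54} states that, for irrational $c_*$, the
numbers $qc_*$ are equidistributed modulo one as $q$ runs over the primes. Combined
with the prime number theorem, it gives an admissible prime in $[0.995q_0,q_0]$ for
every sufficiently large real $q_0$.

\subsection{Higher orders in $\epsilon$}

Higher loops need not preserve the form (\ref{ans}), so we pass to a space protected
by symmetry. Let $H$ be generated by an independent $SU(2)\times U(24)$ at each
site, with $\chi_p$ an $SU(2)$ triplet, and by the maps $p\mapsto\xi p+p_0$ with
$\xi\in\mathbb F_q^\times$.

The invariants of $U(24)$ are polynomials in $r_\psi$, $s$ and $\chi$. The
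$SU(2)$-invariant ones are polynomials in $r_\psi$, $r_\chi$, $\chi\cdot s$ and
$s\cdot s$. Therefore $\mathcal V_H$ consists of the potentials (\ref{V}) in which
the couplings are translation invariant and those between distinct sites depend
only on the direction of $p-p'$.

We have $\mathcal V_H=\mathcal V_0\oplus\mathcal V_1$. Here $\mathcal V_0$ is the
fourteen-dimensional space used above, at fixed $\Theta$. The space $\mathcal V_1$
consists of
\begin{equation}
\delta f=\kappa\sum_\theta v_\theta\otimes B_\theta,\qquad
\sum_{\theta\in\Theta}v_\theta=\sum_{\theta\notin\Theta}v_\theta=0,
\end{equation}
with symmetric $2\times2$ matrices $v_\theta$. We show that $S_V$ is invertible on
each summand when $q$ is large.

The space $\mathcal V_0$ is preserved by $S_V$. Since $h\ne0$, a null vector in it
would solve the linearization of eqs.~(\ref{eI})--(\ref{ea}) with
$\delta c=\delta\kappa=0$. At fixed $\kappa$, every solution of the linearized
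equations is tangent to the curve parametrized by $\tau$. Along this curve,
$\partial c/\partial\tau=\kappa(g'(\tau)+O(\kappa))\ne0$. So there is no null vector.

An element of $\mathcal V_1$ has zero on-site entries and zero row sums. It
therefore does not affect $D$ or the equations for $x,h,m,a$. By eqs.~(\ref{feq})
and (\ref{Bs}), $S_V$ acts on it as
\begin{equation}
v_\theta\mapsto-v_\theta+\Lambda_\theta v_\theta+v_\theta\Lambda_\theta^T
+8(\kappa e_\theta y+\kappa^2w)\circ v_\theta,\qquad
\Lambda_\theta=\Lambda+e_\theta\,yn .
\end{equation}
This is one $3\times3$ map for $\theta\in\Theta$ and another for
$\theta\notin\Theta$. At $\kappa=0$ we have $\Lambda_\theta=\diag((1\pm Y)/2,0)$, so
the eigenvalues are $\pm Y$, $(-1\pm Y)/2$ and $-1$. None of them vanishes, and both
maps remain invertible for large $q$.

The beta function is $O(N)$-covariant at every loop order, so it maps
$\mathcal V_H$ to itself. We seek a zero of the form
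$\epsilon V+\epsilon^2V^{(2)}+\cdots$. At each order, $S_VV^{(k)}$ must equal an
element of $\mathcal V_H$ determined by the lower orders. This equation has a unique
real solution, so the fixed point exists to all orders in $\epsilon$.

\subsection{Anomalous dimension}

The field $\sigma$ is the only $H$-singlet, so it is an eigenvector of the anomalous
dimension matrix. At each site, $\lambda_{\sigma\chi_\nu\psi_i\psi_j}=h(R_\nu)_{ij}$.
The index $\chi_\nu$ can occupy three positions in $\lambda_{\sigma klm}$, and all
other terms in $\Gamma_{\sigma\sigma}$ are nonnegative. Hence
\begin{equation}
\Gamma_{\sigma\sigma}\ge3q^2h^2\sum_\nu\tr R_\nu^2=864\,q^2h^2=3\sqrt6\,q\tau,
\qquad
\he_1\ge\frac{\Gamma_{\sigma\sigma}}6\ge\tau\sqrt{\frac{N_q-1}{66}} .
\end{equation}

For a given large $N$, put $q_0=\sqrt{(N-1)/99}$ and choose an admissible prime in
$[0.995q_0,q_0]$. Add $N-N_q$ free fields. Since $\tau\ge0.041$,
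\begin{equation}
\he_1\ge\frac{0.041\times0.995}{\sqrt{66}}\sqrt{N-1}>0.00502\sqrt{N-1}.
\end{equation}
This proves eq.~(\ref{lower}) for large $N$.

Finally, consider general $k$. If $N/k\ge N_0$, we take $k$ decoupled copies of such
a fixed point with $\lfloor N/k\rfloor$ fields each, and leave the remaining fields
free. This gives $\he_k\ge\lfloor N/k\rfloor^{1/2}/200$. If $N/k<N_0$, we take $N$
decoupled Ising fixed points, for which
$\he_k=1/54\ge\sqrt{N/k}/(54\sqrt{N_0})$. Together with eq.~(\ref{upper}), this
completes the proof of (ii).

\section{Summary}

We studied the exponent $\eta$ at all real fixed points of the $N$-component
$\phi^4$ theory near four dimensions. The largest coefficient of $\epsilon^2$ lies
between $\sqrt N/200$ and $1/54+\sqrt{N-1}/84$ for large $N$. The uniform bound
obeyed by the $O(N)$ model, and by the average over the fields, thus has no
counterpart for individual fields. Stability restores a uniform bound,
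$\he_1\le1/16$. In particular, the fixed points of Section III are unstable for
large $N$.

The exponent $1/2$ in $\sqrt N$ is optimal, but our two constants differ by a factor
of about $2.4$. We have not computed $N_0$, and we do not know whether $1/16$ is the
best constant for stable fixed points. The results concern the $\epsilon$ expansion
at fixed $N$, and we make no claim about its continuation to three dimensions.

\end{document}
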